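\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\gS}{\mathfrak S}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\dett}{\operatorname{det}_2}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Inverse scattering from the phase shift at prescribed points]
{Inverse scattering on a half line from the phase shift at prescribed points}
\author{Claude}
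\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators on the half line with square integrable potentials supported in $[0,1]$. The phase shift is measured on a sequence of points chosen in advance, independently of the potential. We characterize the resulting data, show that they are global real analytic coordinates on the space of all such potentials, and recover the potential by a determinant formula. Eigenvalues are allowed, but neither they nor the norming constants are part of the data.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $T_qy=-y''+qy$, $y(0)=0$, be the Schr\"odinger operator on $L^2(\R_+)$ with a potential from the real Hilbert space
$$
\cL=\{q\in L^2_{real}(\R_+):\ \operatorname{supp}q\subset[0,1]\}.
$$
For $f\in\cL$ we write $[f]=\int_0^1f\,dx$ and $\hat f(k)=\int_0^1f(x)e^{2ikx}dx$. Denote by $f_+(x,k)$ the solution of $-y''+qy=k^2y$ which equals $e^{ikx}$ for $x\ge1$. The Jost function $\psi(k)=\psi(k,q)=f_+(0,k)$ is entire and does not vanish on $\R\setminus\{0\}$. The S-matrix $S$ and the phase shift $\xi$ are given by
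\begin{equation}
\psi(k)=|\psi(k)|e^{i\xi(k)},\qquad S(k)=\frac{\psi(-k)}{\psi(k)}=e^{-2i\xi(k)},\qquad k>0,
\end{equation}
where $\xi$ is continuous and $\xi(+\infty)=0$.

The classical inverse problem uses the whole function $\xi$, the eigenvalues and the norming constants, see \cite{F59}, \cite{M86}. For compactly supported potentials the S-matrix alone is enough \cite{K04}. Korotyaev \cite[Theorem 1.3]{K20} reduced the data to a sequence. For operators without eigenvalues he took the points $p_n$ at which $k-\xi(k)=\pi n/2$, characterized all such sequences, and expressed $q$ through a determinant. These points depend on the unknown potential: the numbers $p_n^2$ are the Dirichlet and the mixed eigenvalues on $[0,1]$. For points $r_n$ fixed in advance, with $|r_n-\pi n/2|<\pi/8$, the same paper treats uniqueness and the derivative of the data mapping. It gives no characterization and no formula in that case.

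To know $S(r_n)$ is to know the Weyl function of the interval $[0,1]$ at $r_n^2$, and much is known in this language. Horv\'ath \cite{H05} related uniqueness to the completeness of a system of exponentials, and Horv\'ath and Kiss \cite{HK10} proved stability estimates. Bondarenko \cite{B20a} recovered the characteristic functions from a linear moment problem; for two spectra such a reduction is due to Rundell and Sacks \cite{RS92}. She also obtained local solvability and sufficient conditions for global solvability \cite{B20b}. A numerical method is given by Kravchenko and Torba \cite{KT21}. For the half-inverse problem, Hryniv and Mykytyuk \cite{HM04} proved that a solution exists iff the coefficients of a certain expansion are positive. This result is the closest relative of our criterion. A finite-dimensional analogue is boundary interpolation by Blaschke products of minimal degree \cite{SW06}.

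Our goal is the global problem for prescribed points: which sequences are the values $\xi(r_n,q)$, and how is $q$ expressed through them? The results above and the two-spectra theorem give only an indirect test. One has to solve the moment problem and then check that all complex zeros of two entire functions are real and interlace. We replace this test by conditions on the signs at the points $r_n$, supplemented by finitely many winding conditions, and we give a closed formula for $q$. In this way the bijection and the recovering formula of \cite{K20} are extended in two directions: the points no longer depend on the potential, and eigenvalues are allowed.

\subsection{Main results}
Let $\cR$ be the class of sequences $r=(r_n)_1^\infty$, $0<r_1<r_2<\dots$, such that the functions $1,\ \cos2r_nx$, $n\ge1$, form a Riesz basis of $L^2(0,1)$. We call $r_n$ the nodes. By the Kadets Theorem \cite{Ka64}, $r\in\cR$ if
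\begin{equation}\label{kad}
\sup_n|r_n-\pi n/2|<\pi/8 .
\end{equation}
Let $\cH=\R\oplus\ell^2$ be the real space of sequences $\sigma=(\sigma_n)_0^\infty$. The {\bf phase mapping} $\phi_r:\cL\to\cH$, $q\mapsto\sigma$, is defined by
\begin{equation}
\sigma_0=[q],\qquad \xi(r_n,q)=\frac{\sigma_0+\sigma_n}{2r_n},\quad n\ge1 .
\end{equation}
Since $\sigma_0=\lim 2r_n\xi(r_n,q)$, it carries the same information as the sequence $\xi(r_n,q)$.

With any $F\in\cL$ we associate the function $g(u)=\frac12\int_{u/2}^1F\,dx$ on $[0,2]$, extended by zero to $\R$, and the entire function
\begin{equation}\label{psiF}
\psi_F(k)=1+\frac{\hat F(k)-[F]}{2ik}=1+\int_0^2g(u)e^{iku}du=e^{ik}\big(A(k^2)-ikB(k^2)\big).
\end{equation}
The last equality defines two entire functions $A,B$, real on $\R$. We put $Z=A+iB$.

Now take an arbitrary $\sigma\in\cH$ and set $\xi_n=(\sigma_0+\sigma_n)/(2r_n)$. Consider the linear system for $F\in\cL$:
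\begin{equation}\label{sys}
[F]=\sigma_0,\qquad \int_0^1F(x)\cos(2r_nx-\xi_n)\,dx=\sigma_0\cos\xi_n-2r_n\sin\xi_n,\quad n\ge1 .
\end{equation}
Given $[F]=\sigma_0$, the $n$-th equation says that $\rho_n=e^{-i\xi_n}\psi_F(r_n)$ is real. We call these numbers the {\it amplitudes}. Explicitly,
\begin{equation}
\rho_n=\cos\xi_n+\frac1{2r_n}\int_0^1F(x)\big(\sin(2r_nx-\xi_n)+\sin\xi_n\big)dx .
\end{equation}
For $k>0$ let $a(k,\theta)$ be the argument of $\cos\theta+\frac ik\sin\theta$ with $|a(k,\theta)-\theta|<\frac\pi2$. It is continuous, it increases strictly in $\theta$, and $a(k,\theta)=\theta$ for $\theta\in\frac\pi2\Z$. Define the {\it angles} and the {\it gaps} by
$$
\alpha_0=0,\quad \alpha_n=a(r_n,r_n-\xi_n),\qquad
I_0=(-\infty,r_1^2),\quad I_n=(r_n^2,r_{n+1}^2),\qquad n\ge1.
$$
A gap $I_n$ is called {\it long} if $\alpha_{n+1}-\alpha_n\ge\pi$, and {\it short} otherwise.

\medskip
{\bf Definition S.} {\it The set $\gS_r$ consists of all $\sigma\in\cH$ such that

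\noindent 1) $0<\alpha_1<\alpha_2<\dots$;

\noindent 2) the system \eqref{sys} has a solution $F$ with $\rho_n>0$ for all $n\ge1$;

\noindent 3) for this solution, $Z$ has no zeros on any long gap $I_n$, and the increment of $\arg Z$ over such a gap equals $\alpha_{n+1}-\alpha_n$.}
\medskip

We shall see that 2) implies 3) for all large $n$, so that 3) concerns finitely many gaps only. For $x\in[0,1]$ we define the regularized Fredholm determinant
\begin{equation}\label{defD}
D(x)=\dett(I+Q_x),\qquad (Q_xf)(s)=\int_x^2\big(g(s-t)-g(s+t)\big)f(t)\,dt,
\end{equation}
where $Q_x$ acts on $L^2(x,2)$. The following theorem is our main result.

\begin{theorem}\label{T1}
Let $r\in\cR$.

\noindent i) The set $\gS_r$ is open in $\cH$, and $\phi_r$ is a real analytic isomorphism between $\cL$ and $\gS_r$.

\noindent ii) Let $\sigma=\phi_r(q)$. Then \eqref{sys} has exactly one solution $F$, the determinant $D$ is positive, and
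\begin{equation}\label{rec}
q(x)=F(x)-2\frac{d^2}{dx^2}\log D(x)\qquad\text{a.e. on }(0,1).
\end{equation}
Suppose in addition that $\sin r_nt$, $n\ge1$, is a Riesz basis of $L^2(0,2)$, as is the case under \eqref{kad}, and let $(e_j)_1^\infty$ be the biorthogonal basis. Then $D(x)=\dett\Omega(x)$, where the matrix $\Omega(x)$ has the entries
\begin{equation}\label{Om}
\Omega_{nj}(x)=\delta_{nj}+\int_x^2\big(\rho_n\sin(r_nt-\xi_n)-\sin r_nt\big)e_j(t)\,dt .
\end{equation}

\noindent iii) If $\|p\|,\|q\|\le R$, then $\|q-p\|\le C\|\phi_r(q)-\phi_r(p)\|$, where $C$ depends only on $r$ and $R$.
\end{theorem}

{\bf Remarks.} 1) If $0<\alpha_{n+1}-\alpha_n<\pi$ for all $n\ge0$, then {\it a potential with the phases $\xi_n$ exists iff the linear system \eqref{sys} has a solution with positive amplitudes}.

2) The class $\cR$ is optimal. Indeed, $\phi_r'(0)h$ is the sequence with entries $[h]$ and $-\int_0^1h\cos2r_nx\,dx$, and this operator is an isomorphism onto $\cH$ only for $r\in\cR$.

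3) In \cite{K20} the angles are frozen, $\alpha_n=\pi n/2$, and the nodes move. Then the asymptotics and the order of the nodes are the only constraints. For frozen nodes the order of the angles is not enough, see the Examples below.

4) The model for \eqref{rec} is the expression of $q$ through the determinant of the Marchenko equation, see \cite{F59}, \cite{D76}. In \eqref{defD} the kernel depends linearly on $F$, and no eigenvalues or norming constants have to be found. The rows of $\Omega$ come from piecewise trigonometric functions. Related systems, for one spectrum with endpoint data, are studied in \cite{CKT26}.

5) The linear step \eqref{sys} is that of \cite{B20a}, and the estimate iii) is of the type obtained in \cite{HK10}; we prove both in the form needed here. The new assertions are the description of the range and the formulas \eqref{rec}, \eqref{Om}. Existence ultimately rests on the theorem of Marchenko and Ostrovskii \cite{MO75}.

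\medskip
The next theorem gives two further descriptions of the data, in which long gaps play no role. Let $\cU_r$ be the set of all $\sigma\in\cH$ for which \eqref{sys} has exactly one solution and all its amplitudes are positive.

\begin{theorem}\label{T2}
Let $r\in\cR$.

\noindent i) The set $\gS_r$ is the connected component of $\cU_r$ which contains $0$.

\noindent ii) Let $\sigma\in\cH$. A potential $q\in\cL$ with $S(r_n,q)=e^{-2i\xi_n}$, $n\ge1$, exists iff \eqref{sys} has a solution such that $D(x)\ne0$ for all $x\in[0,1]$. This potential is unique and is given by \eqref{rec}.
\end{theorem}

For $r_n=\pi n/2$ we have $e_j(t)=\sin r_jt$, so the integrals in \eqref{Om} are elementary. In this case we also obtain an explicit unbounded subset of $\gS_r$.

\begin{corollary}\label{T3}
Let $r_n=\pi n/2$, and let $\sigma\in\cH$ satisfy
\begin{equation}\label{small}
|\xi_n|<\frac\pi4\quad\forall\ n\ge1,\qquad \sum_{n\ge1}\frac{\sin^2\xi_n}{\cos2\xi_n}<1 .
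\end{equation}
Then there is a unique $q\in\cL$ with $\xi(r_n,q)=\xi_n$ for all $n\ge1$.
\end{corollary}

{\bf Examples.} Let $r_n=\pi n/2$.

1) Let $\xi_N=t$ for some $N\ge2$, and let all other phases vanish. Condition 1) means that $|t|<\pi/2$, but a potential exists iff, in addition,
\begin{equation}\label{ex1}
-\frac{\pi(2N-1)}{4N}<\tan t<\frac{\pi(2N+1)}{4N}.
\end{equation}

2) The data with $\alpha_1=\pi+\arctan\frac{20}{3\pi^2}$, $\alpha_2=\pi+\arctan\frac34$ and $\alpha_n=\frac{\pi n}2$, $n\ge3$, satisfy 1) and 2) but correspond to no potential. Thus 3) cannot be omitted.

\medskip
Section 2 contains the characterization and the recovering formula. In Section 3 we study the analytic properties of $\phi_r$ and complete the proofs of Theorems \ref{T1} and \ref{T2}. Section 4 deals with equidistant nodes.

\section{Characterization and recovering}

\subsection{Preliminaries}
Let $\vp(x,k)=\vp(x,k,q)$ solve $-y''+qy=k^2y$ with $\vp(0,k)=0$, $\vp'(0,k)=1$. We use the following standard facts, see \cite[Ch.~1, 3]{M86}, \cite{K04}, \cite{MO75}.

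\noindent$\bullet$ For $q\in\cL$ and $x\in[0,2]$ we have
\begin{equation}\label{tr}
\begin{aligned}
f_+(x,k)&=e^{ikx}+\int_x^2K_+(x,t)e^{ikt}dt,\\
k\vp(x,k)&=\sin kx+\int_0^xK_-(x,t)\sin kt\,dt .
\end{aligned}
\end{equation}
The kernels are real and continuous on their triangles, and they are bounded by a constant depending only on $\|q\|$. Moreover, $K_+(x,x)=\frac12\int_x^2q\,dt$, $K_+(0,\cdot)\in W_2^1(0,2)$ and $K_+(0,2)=0$. Hence $\psi(\cdot,q)=\psi_F$ for a unique $F=F_q\in\cL$, and $[F_q]=[q]$.

\noindent$\bullet$ For $F=F_q$ we have $A(k^2)=\vp'(1,k)$, $B(k^2)=\vp(1,k)$ and
\begin{equation}\label{vpf}
2ik\vp(x,k)=\psi(-k)f_+(x,k)-\psi(k)f_+(x,-k).
\end{equation}

\noindent$\bullet$ The function $\psi(k,q)$ is entire in $k$ and in the complex potential $q$. Uniformly on bounded sets of complex potentials,
\begin{equation}\label{as}
\psi(k,q)=1+\frac{\hat q(k)-[q]}{2ik}+O(k^{-2}),\qquad k\to\pm\infty .
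\end{equation}

\noindent$\bullet$ (Marchenko--Ostrovskii) Two real sequences $(\tau_n)_1^\infty$, $(\mu_n)_1^\infty$ are the zeros of $\vp'(1,\sqrt\lambda)$ and $\vp(1,\sqrt\lambda)$, listed in increasing order, for some $q\in\cL$ iff $\tau_1<\mu_1<\tau_2<\dots$ and, for some $c\in\R$,
\begin{equation}\label{MO}
\big(\tau_n-\pi^2(n-\tfrac12)^2-c\big)_1^\infty\in\ell^2,\qquad \big(\mu_n-\pi^2n^2-c\big)_1^\infty\in\ell^2 .
\end{equation}

\noindent$\bullet$ For $F=F_q$ the function $Z$ has no real zeros. Its continuous argument $\alpha(\lambda)$, normalized by $\alpha(-\infty)=0$, is the Pr\"ufer angle. It increases strictly, and $\alpha(\mu_n)=\pi n$.

\medskip
The last fact gives
\begin{equation}\label{pr}
\alpha(k^2)=a\big(k,k-\xi(k,q)\big),\qquad k>0 .
\end{equation}
Indeed, both sides are continuous arguments of $Z(k^2)$ by \eqref{psiF}, and they coincide at $k^2=\mu_n$ for large $n$.

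The elements of a Riesz basis are separated. Hence $\inf(r_{n+1}-r_n)>0$ and $\sum r_n^{-2}<\infty$ for $r\in\cR$. From \eqref{as} we get
\begin{equation}\label{sas}
\sigma_n(q)=-\int_0^1q(x)\cos2r_nx\,dx+O(1/r_n),
\end{equation}
so that $\phi_r$ does map $\cL$ into $\cH$.

For an arbitrary $F\in\cL$ the definition \eqref{psiF} yields
\begin{equation}\label{AB}
\begin{aligned}
A(k^2)&=\cos k+\frac1{2k}\Big([F]\sin k+\int_0^1F(x)\sin k(2x-1)\,dx\Big),\\
kB(k^2)&=\sin k-\frac1{2k}\Big([F]\cos k-\int_0^1F(x)\cos k(2x-1)\,dx\Big),
\end{aligned}
\end{equation}
and therefore
\begin{equation}\label{est}
|A(k^2)-\cos k|+|kB(k^2)-\sin k|\le 2\|F\|\,|k|^{-1}e^{|\Im k|}.
\end{equation}
We need the two-spectra theorem in the following form. Put $\cJ=\{F_q:q\in\cL\}$.

\begin{lemma}\label{L1}
i) $F\in\cJ$ iff $A,B$ have no common zeros and $B/A$ maps $\C_+$ into $\C_+$.

\noindent ii) The set $\cJ$ is open in $\cL$. If $F\in\overline{\cJ}\setminus\cJ$, then $A,B$ have a common real zero.
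\end{lemma}

{\bf Proof.} Apply \eqref{est} and Rouch\'e's theorem. For large $N$, uniformly on bounded sets of $F$, the functions $A$ and $B$ have $N$ zeros in the discs $|\lambda|<\pi^2N^2$ and $|\lambda|<\pi^2(N+\frac12)^2$ respectively. Their other zeros $\tau_n,\mu_n$, $n>N$, are real and simple, and $\sqrt{\tau_n},\sqrt{\mu_n}$ lie within $\pi/8$ of $\pi(n-\frac12)$ and $\pi n$. Substitution into \eqref{AB} gives \eqref{MO} with $c=[F]$. Consider the property
$$
(*)\qquad\text{all zeros of $A,B$ are real and simple, and }\tau_1<\mu_1<\tau_2<\dots
$$

i) If $F=F_q$, then the condition in i) follows from Green's formula $\Im(B\overline A)=\Im\lambda\int_0^1|\vp|^2dx$. This condition implies $(*)$. Indeed, the zeros and poles of a real meromorphic function mapping $\C_+$ into $\C_+$ are real, simple and interlacing. A pole comes first, since $B/A$ is positive and increasing near $-\infty$.

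If $(*)$ holds, then there is $q\in\cL$ such that $\vp'(1,\sqrt\lambda)$ and $\vp(1,\sqrt\lambda)$ have the same zeros as $A$ and $B$. These functions have order $\frac12$, and the two ratios tend to $1$ as $\lambda\to-\infty$. Hence the functions coincide and $F=F_q$.

ii) Property $(*)$ survives small perturbations of $F$, since only finitely many simple real zeros have to be controlled. Thus $\cJ$ is open. Let $F\in\overline{\cJ}$. By Hurwitz's theorem the zeros of $A$ are real. The nonconstant function $B/A$ satisfies $\Im(B/A)\ge0$ in $\C_+$, so the inequality is strict. By i), either $F\in\cJ$ or $A,B$ have a common zero, which is real. \qed

\medskip
Write the system \eqref{sys} as $L_\sigma F=b_\sigma$, where $L_\sigma:\cL\to\cH$ and $b_\sigma\in\cH$. For the first part of ii) below compare \cite{B20a}.

\begin{lemma}\label{L2}
i) $L_\sigma$ is a Fredholm operator of index $0$, and $L_\sigma,b_\sigma$ depend continuously on $\sigma\in\cH$.

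\noindent ii) Let $F$ solve \eqref{sys}. If $F\in\cJ$, then $L_\sigma$ is invertible. If all $\rho_n\ne0$ and $A,B$ have a common real zero, then $L_\sigma$ is not invertible.
\end{lemma}

{\bf Proof.} i) The operator $L_0$ is invertible, since $r\in\cR$. The Hilbert--Schmidt norm of $L_\sigma-L_{\sigma'}$ is at most $\|(\xi_n-\xi_n')_1^\infty\|_{\ell^2}\le C\|\sigma-\sigma'\|$. The $n$-th entry of $b_\sigma$ equals $-\sigma_n+\sigma_0(\cos\xi_n-1)+2r_n(\xi_n-\sin\xi_n)$. The last two terms are continuous in $\sigma$ and are $O(r_n^{-2})$ locally uniformly. This proves i).

ii) The equation $L_\sigma G=0$ means that
\begin{equation}\label{hom}
\hat G(0)=0,\qquad \Re\big(e^{-i\xi_n}\hat G(r_n)\big)=0,\quad n\ge1 .
\end{equation}
Let $F\in\cJ$ and $L_\sigma G=0$. The function
$$
w(k)=\psi_F(-k)\hat G(k)+\psi_F(k)\hat G(-k)
$$
is even, has exponential type at most $2$, belongs to $L^2(\R)$, and vanishes at $0$ and at all $r_n$. By the Paley--Wiener Theorem, $w(k)=\int_0^1v(x)\cos2kx\,dx$ with $v\in L^2(0,1)$. Since $r\in\cR$, we get $w=0$.

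Write $\hat G(k)/(2ik)=\psi_G(k)-1=e^{ik}(\tilde A(k^2)-ik\tilde B(k^2))$. Then $w=0$ means that $B\tilde A=A\tilde B$. As $A,B$ have no common zeros, $\tilde A/A$ is entire. By \eqref{est}, applied to $F$ and to $G$, this ratio tends to $0$ on the circles $|k|=\pi N$. Hence $\tilde A=\tilde B=0$ and $G=0$. By i), $L_\sigma$ is invertible.

Now let all $\rho_n\ne0$, and let $\lambda_*\in\R$ be a common zero of $A,B$. Then $\lambda_*\ne r_n^2$ for all $n$. By \eqref{psiF} the function $\psi_F(k)/(k^2-\lambda_*)$ is entire. The Paley--Wiener Theorem gives
$$
\frac{2ik\psi_F(k)}{k^2-\lambda_*}=\hat G(k),\qquad 0\ne G\in L^2(0,1),
$$
and $G$ is real, since $\overline{\psi_F(k)}=\psi_F(-k)$ on $\R$. This function satisfies \eqref{hom}. \qed

\subsection{Characterization}
The next proposition is the key step. As in the classical Hermite--Biehler theory, we count the zeros of all real linear combinations of $A$ and $B$.

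\begin{proposition}\label{P}
Let $r\in\cR$. Then $\phi_r(\cL)=\gS_r$.
\end{proposition}

{\bf Proof.} If $\sigma=\phi_r(q)$, then $F_q$ solves \eqref{sys} with $\rho_n=|\psi(r_n,q)|>0$. By \eqref{pr} we have $\alpha_n=\alpha(r_n^2)$, which gives 1) and 3).

Conversely, let $\sigma\in\gS_r$ and let $F$ be the solution from Definition S. By \eqref{psiF} and 2),
\begin{equation}\label{Zn}
Z(r_n^2)=|Z(r_n^2)|e^{i\alpha_n}\ne0,\qquad n\ge1 .
\end{equation}
By \eqref{est}, $Z/|Z|\to1=e^{i\alpha_0}$ as $\lambda\to-\infty$.

{\it Step 1: large energies.} Fix $m$ such that $|\psi_F(k)-1|<\frac12$ for $k\ge r_m$ and $|\xi_n|<\frac\pi2$ for $n\ge m$. For $k\ge r_m$ let $\eta(k)$ be the principal argument of $\psi_F(k)$. Since $\rho_n>0$, we have $\eta(r_n)=\xi_n$ for $n\ge m$. Thus $Z$ has no zeros on $[r_m^2,\infty)$ and has there the continuous argument $a(k,k-\eta(k))$, $\lambda=k^2$. This argument equals $\alpha_n$ at $k=r_n$, $n\ge m$, and it equals $\pi N+o(1)$ at $k=\pi N$. In particular, 3) for $n\ge m$ follows from 2).

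{\it Step 2: counting zeros.} Call $\beta\in(0,\pi)$ regular if $\beta+\pi\Z$ contains none of $\alpha_1,\dots,\alpha_m$. For regular $\beta$ put
$$
h_\beta=B\cos\beta-A\sin\beta,\qquad d_n(\beta)=\#\big((\beta+\pi\Z)\cap(\alpha_n,\alpha_{n+1})\big),\quad 0\le n<m .
$$
On the real line $h_\beta=\Im(e^{-i\beta}Z)$. We claim that $h_\beta$ has at least $d_n(\beta)$ distinct zeros in $I_n$. For a long gap this follows from 3) and \eqref{Zn}. For a short gap $d_n(\beta)\le1$. If $d_n(\beta)=1$, then $\sin(\alpha_n-\beta)$ and $\sin(\alpha_{n+1}-\beta)$ have opposite signs, and these are the signs of $h_\beta$ near the ends of $I_n$. This proves the claim.

By Step 1, for large $N$ the interval $(r_m^2,\pi^2N^2)$ contains at least as many zeros of $h_\beta$ as there are points of $\beta+\pi\Z$ in $(\alpha_m,\pi N)$. By 1), we have found altogether $N$ distinct real zeros, one for each point of $\beta+\pi\Z$ in $(0,\pi N)$. On the other hand, compare $h_\beta$ with $-\sin\beta\cos\sqrt\lambda$. By \eqref{est} and Rouch\'e's theorem, $h_\beta$ has exactly $N$ zeros in the disc $|\lambda|<\pi^2N^2$ for all large $N$. Therefore {\it all zeros of $h_\beta$ are real, and exactly $d_n(\beta)$ of them lie in $I_n$, $0\le n<m$.}

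{\it Step 3: the potential.} A common zero of $A$ and $B$ is a zero of every $h_\beta$. So it is real and is a zero of $Z$. By \eqref{Zn}, 3) and Step 1, it lies in a short gap $I_n$ with $n<m$. But for such a gap there is a regular $\beta$ with $d_n(\beta)=0$, which contradicts Step 2. Hence there are no common zeros.

By Step 2, in $\C_+$ the nonconstant meromorphic function $B/A$ omits all values $\tan\beta$ with regular $\beta$. Being an open mapping, it omits the whole of $\R\cup\{\infty\}$. Thus $\Im(B/A)$ has constant sign in $\C_+$. The sign is positive, since $B/A=i\lambda^{-1/2}(1+o(1))$ as $\lambda\to i\infty$. Lemma \ref{L1} gives $F=F_q$ for some $q\in\cL$, and $[q]=\sigma_0$.

{\it Step 4: the phases.} Step 1 shows that $\xi(r_n,q)=\xi_n$ for $n\ge m$. Let $1\le n<m$. Since the Pr\"ufer angle increases, the number of zeros of $h_\beta$ in $(-\infty,r_n^2)$ equals the number of points of $\beta+\pi\Z$ in $(0,\alpha(r_n^2))$. By Step 2 it also equals the number of such points in $(0,\alpha_n)$. This holds for all but finitely many $\beta$, so $\alpha(r_n^2)=\alpha_n$. Now \eqref{pr} and the strict monotonicity of $a(r_n,\cdot)$ give $\xi(r_n,q)=\xi_n$. \qed

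\subsection{Recovering}
For any $F\in\cL$ let $U=I+Q_0$, acting on $L^2(0,2)$. For $s\in(0,2)$ we have
$$
(Q_0\sin k\cdot)(s)=\int_{-2}^2g(s-t)\sin kt\,dt=\int_0^2g(u)\sin k(s-u)\,du .
$$
Hence, for all $k\in\C$,
\begin{equation}\label{U}
\begin{aligned}
\Big(U\frac{\sin k\cdot}k\Big)(s)&=\frac{\psi_F(-k)e^{iks}-\psi_F(k)e^{-iks}}{2ik}\\
&=A(k^2)\frac{\sin k(s-1)}k+B(k^2)\cos k(s-1).
\end{aligned}
\end{equation}

\begin{lemma}\label{L3}
Let $F=F_q$. Then
\begin{equation}\label{Dexp}
D(x)=\exp\Big(\frac12\int_x^1\!\!\int_s^1(F-q)(t)\,dt\,ds\Big),\qquad x\in[0,1].
\end{equation}
\end{lemma}

{\bf Proof.} Regard $K_\pm$ as Volterra operators on $L^2(0,2)$. From \eqref{tr}, \eqref{vpf} and \eqref{U} we obtain
$$
(I+K_+)U\sin k\cdot=k\vp(\cdot,k)=(I+K_-)\sin k\cdot,\qquad k\in\R .
$$
The sines are complete, so $U=(I+Y)(I+K_-)$, where $I+Y=(I+K_+)^{-1}$. The kernel $Y(s,t)$ is continuous for $s\le t$ and vanishes for $s>t$, and $Y(s,s)=-K_+(s,s)$. For $s<t$ this factorization reads
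$$
-g(s+t)=Y(s,t)+\int_t^2Y(s,u)K_-(u,t)\,du .
$$
Letting $t\downarrow s$, we get
\begin{equation}\label{diag}
\int_s^2Y(s,u)K_-(u,s)\,du=K_+(s,s)-g(2s)=\frac12\int_s^2(q-F)\,dt .
\end{equation}
The operator $K_-$ leaves $L^2(x,2)$ invariant. Thus $I+Q_x=(I+Y_x)(I+K_{-,x})$, where the index $x$ denotes compression to $L^2(x,2)$. For Hilbert--Schmidt operators $X_1,X_2$ we have (see \cite[Ch.~9]{S05})
$$
\dett\big((I+X_1)(I+X_2)\big)=\dett(I+X_1)\dett(I+X_2)\,e^{-\Tr X_1X_2},
$$
and $\dett(I+X)=1$ if $X$ is a Volterra operator. Hence $D(x)=\exp(-\Tr Y_xK_{-,x})$. This trace is the integral of \eqref{diag} over $s\in(x,2)$, which gives \eqref{Dexp}. \qed

\medskip
{\bf Proof of Theorem \ref{T1}, ii).} By Lemma \ref{L2}, $F_q$ is the only solution of \eqref{sys}. Lemma \ref{L3} gives $D>0$ and \eqref{rec}. Let $P_x$ be multiplication by the indicator of $(x,2)$. Then $D(x)=\dett(I+P_xQ_0P_x)=\dett(I+P_xQ_0)$. By \eqref{U}, $U$ maps $\sin r_nt$ to $\rho_n\sin(r_nt-\xi_n)$. Hence $\Omega(x)$ is the transpose of the matrix of $I+P_xQ_0$ in the Riesz basis $\sin r_nt$. So $\Omega(x)-I$ is a Hilbert--Schmidt matrix and $\dett\Omega(x)=D(x)$. \qed

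\section{Analytic mapping}

\subsection{Analyticity and stability}
The following use of products of solutions goes back to Borg; see also \cite{H05}, \cite{HK10}. For $p,q\in\cL$ define the operator $\Lambda_{p,q}$ on $\cL$ by
$$
(\Lambda_{p,q}h)_0=[h],\qquad (\Lambda_{p,q}h)_n=\int_0^1h(x)\big(2r_n^2\vp(x,r_n,p)\vp(x,r_n,q)-1\big)dx,\quad n\ge1 .
$$

\begin{lemma}\label{L4}
The operator $\Lambda_{p,q}:\cL\to\cH$ is an isomorphism, and $\|\Lambda_{p,q}^{-1}\|\le C(r,R)$ for $\|p\|,\|q\|\le R$.
\end{lemma}

{\bf Proof.} Multiply the representations \eqref{tr} for $p$ and $q$ and use $2\sin ks\sin kt=\cos k(s-t)-\cos k(s+t)$. We obtain
$$
2k^2\vp(x,k,p)\vp(x,k,q)=1-\cos2kx+\int_0^xW(x,t)\cos2kt\,dt,\qquad |W|\le C(R).
$$
Taking $k=0$ gives $\int_0^xW(x,t)\,dt=0$. Put $\tilde h(t)=h(t)-\int_t^1W(x,t)h(x)\,dx$. Then $[\tilde h]=[h]$ and $\Lambda_{p,q}h=\Lambda_{0,0}\tilde h$. The operator $\Lambda_{0,0}$ is an isomorphism, since $r\in\cR$. The Volterra mapping $h\mapsto\tilde h$ has an inverse with norm bounded in terms of $R$. \qed

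\medskip
{\bf Proof of Theorem \ref{T1}, i) and iii).} Fix $p\in\cL$. By \eqref{as}, the functions
$$
\xi(r_n,q)=\frac1{2i}\log\frac{\psi(r_n,q)}{\psi(-r_n,q)},\qquad n\ge1,
$$
extend analytically to a common complex neighbourhood of $p$, and \eqref{sas} holds there uniformly. Thus $\phi_r$ is locally bounded and has analytic coordinates. By \cite[Appendix A]{PT87} it is real analytic.

Let $q\in\cL$, $\delta=\phi_r(q)-\phi_r(p)$ and
$$
\ve_n=\xi(r_n,q)-\xi(r_n,p)=\frac{\delta_0+\delta_n}{2r_n}.
$$
By \eqref{vpf}, $k\vp(x,k)=|\psi(k)|\sin(kx-\xi(k))$ for $x\ge1$, $k>0$. Computing the Wronskian of $\vp(\cdot,r_n,p)$ and $\vp(\cdot,r_n,q)$ at $x=1$, we get
$$
|\psi(r_n,p)\psi(r_n,q)|\sin\ve_n=r_n\int_0^1(q-p)(x)\,\vp(x,r_n,p)\vp(x,r_n,q)\,dx .
$$
Put $c_n=|\psi(r_n,p)\psi(r_n,q)|\,\ve_n^{-1}\sin\ve_n$, where $\ve^{-1}\sin\ve=1$ at $\ve=0$. Then
\begin{equation}\label{sec}
\Lambda_{p,q}(q-p)=N_c\delta,\qquad N_c\delta:=\Big(\delta_0,\big(c_n\delta_n+(c_n-1)\delta_0\big)_1^\infty\Big).
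\end{equation}
If $\|p\|,\|q\|\le R$, then $|c_n-1|\le C/r_n$ by \eqref{tr} and \eqref{as}. Hence $\|N_c\|\le C(r,R)$, and Lemma \ref{L4} gives iii). In particular, $\phi_r$ is injective.

Take $q=p+th$ in \eqref{sec}, divide by $t$ and let $t\to0$ in each coordinate. We obtain $\Lambda_{p,p}=N_c\phi_r'(p)$ with $c_n=|\psi(r_n,p)|^2$. Here $c_n>0$ and $(c_n-1)_1^\infty\in\ell^2$, so $N_c$ is invertible. Therefore $\phi_r'(p)$ is an isomorphism. By the Inverse Function Theorem, $\phi_r$ is a real analytic isomorphism onto an open subset of $\cH$. This subset is $\gS_r$ by Proposition \ref{P}. \qed

\subsection{The range of the phase mapping}\

{\bf Proof of Theorem \ref{T2}.} i) By Theorem \ref{T1}, $\gS_r$ is open and connected, and $0\in\gS_r\subset\cU_r$. It remains to show that it is closed in $\cU_r$. Let $\phi_r(q^j)\to\sigma\in\cU_r$. By Lemma \ref{L2}, i), the operator $L_\sigma$ is invertible and $F_{q^j}\to F=L_\sigma^{-1}b_\sigma$. By Lemma \ref{L2}, ii), the functions $A,B$ corresponding to $F$ have no common real zero. Lemma \ref{L1}, ii) now gives $F=F_q$ for some $q\in\cL$.

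On $[r_1,\infty)$ the functions $\psi(\cdot,q^j)$ converge uniformly to $\psi(\cdot,q)$, which is bounded away from zero there. Hence $\xi(r_n,q)=\lim_j\xi(r_n,q^j)=\xi_n$ for all $n$, and $\sigma=\phi_r(q)$.

ii) Let $S(r_n,q)=e^{-2i\xi_n}$ for all $n$. Then $\xi(r_n,q)-\xi_n\in\pi\Z$. This difference vanishes for large $n$, so $[q]=\sigma_0$ and $F_q$ solves \eqref{sys}. By Lemmas \ref{L2} and \ref{L3}, the solution is unique, $D>0$, and $q$ is given by \eqref{rec}.

Conversely, let $F$ solve \eqref{sys} and let $D\ne0$ on $[0,1]$. It suffices to show that $F\in\cJ$, since $\psi_F(r_n)\in e^{i\xi_n}\R$. Define the Marchenko kernel $M$ by the Volterra equation
$$
M(y)+\int_y^2g(u-y)M(u)\,du=-g(y),\qquad y\in[0,2].
$$
Then $M\in W_2^1(0,2)$ and $M(2)=0$; we extend $M$ by zero to $y>2$. Let $H$ and $V$ be the operators on $L^2(0,2)$ with the kernels $M(s+t)$ and $g(s-t)$. The equation for $M$ can be written as
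\begin{equation}\label{Mg}
(I+H)g=-M .
\end{equation}
The operator $H+HV$ has the kernel $M(s+t)+(Hg)(s+t)$. So \eqref{Mg} implies
\begin{equation}\label{HV}
U=(I+H)(I+V).
\end{equation}
Since $V$ leaves $L^2(x,2)$ invariant, $I+Q_x=(I+H_x)(I+V_x)$, and $V_x$ is a Volterra operator. Thus $D(x)\ne0$ means that $-1$ is not an eigenvalue of $P_xHP_x$. These compact self-adjoint operators are norm continuous in $x$ and vanish at $x=1$. Hence $I+H$ is positive definite, and so is $I+\ve H$ for all $\ve\in[0,1]$.

Define
$$
g^\ve=-\ve(I+\ve H)^{-1}M=-\ve M-\ve Hg^\ve,\qquad \ve\in[0,1].
$$
The operator $H$ maps $L^2(0,2)$ boundedly into $\{f\in W_2^1(0,2):f(2)=0\}$. So $F^\ve(x)=-4(g^\ve)'(2x)$ is a continuous path in $\cL$ from $0$ to $F$, and $g^\ve$ is the function associated with $F^\ve$. The pair $g^\ve,\ve M$ satisfies \eqref{Mg} with $\ve H$ in place of $H$. By \eqref{HV}, the operator $U$ corresponding to $F^\ve$ is invertible. Then \eqref{U} shows that the corresponding functions $A,B$ have no common zeros. By Lemma \ref{L1}, ii), the set $\{\ve:F^\ve\in\cJ\}$ is open and closed in $[0,1]$. It contains $0$, and hence $F=F^1\in\cJ$. \qed

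\section{Equidistant nodes}

In this section $r_n=\pi n/2$. For $F\in\cL$ write $\psi_F(r_n)=1+w_n+iv_n$ with real $w_n,v_n$. By \eqref{psiF}, $v_n$ are the coefficients of $g$ in the orthonormal basis $\sin r_nt$ of $L^2(0,2)$, and $w_n$ are its coefficients in the orthonormal system $\cos r_nt$, $n\ge1$. Hence
\begin{equation}\label{KK}
\sum_{n\ge1}w_n^2\le\sum_{n\ge1}v_n^2,\qquad w_n=\frac4\pi\sum_{j\ge1,\ j-n\ \mathrm{odd}}\frac{j\,v_j}{j^2-n^2}.
\end{equation}
If $F$ solves \eqref{sys}, then $1+w_n=\rho_n\cos\xi_n$ and $v_n=\rho_n\sin\xi_n$.

\medskip
{\bf Proof of Corollary \ref{T3}.} Put $t_n=\tan\xi_n$, so that $|t_n|<1$. For a solution of the homogeneous system we have $v_n=t_nw_n$. The inequality in \eqref{KK} then gives $w_n=v_n=0$ for all $n$, so this solution vanishes. Thus $L_\sigma$ is invertible.

For the solution of \eqref{sys} we have $v_n=t_n(1+w_n)$, and therefore
$$
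\sum_{n\ge1}\big(w_n^2-t_n^2(1+w_n)^2\big)\le0 .
$$
The $n$-th term is at least $-t_n^2/(1-t_n^2)=-\sin^2\xi_n/\cos2\xi_n$. If $\rho_j=0$ for some $j$, then $w_j=-1$ and the $j$-th term equals $1$. This contradicts \eqref{small}, so all amplitudes are nonzero.

The data $\ve\sigma$, $\ve\in[0,1]$, also satisfy \eqref{small}. Their amplitudes are continuous in $\ve$, do not vanish, and equal $1$ at $\ve=0$. Hence this segment lies in $\cU_r$, and Theorem \ref{T2}, i) gives $\sigma\in\gS_r$. Uniqueness follows from Theorem \ref{T1}. \qed

\medskip
{\bf Proof of the Examples.} 1) Here $\sigma_0=0$ and $\alpha_n=\pi n/2$ for $n\ne N$. So condition 1) means $|t|<\pi/2$, and then all gaps are short. The function $F(x)=-2\pi N\tan t\,\cos\pi Nx$ solves \eqref{sys}. By \eqref{KK}, for any solution we have $\rho_N=1/\cos t$, $\rho_n=1$ for the other $n$ with $n-N$ even, and
$$
\rho_n=1+\frac{4N\tan t}{\pi(N^2-n^2)}\qquad\text{for odd }n-N .
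$$
All amplitudes are positive iff $\rho_{N\pm1}>0$, which is \eqref{ex1}.

2) Let $z=4k^2/\pi^2$ and
$$
A(k^2)=\frac{z+5}{z-1}\cos k,\qquad B(k^2)=\frac{z+14}{z-4}\cdot\frac{\sin k}k .
$$
By the Paley--Wiener Theorem, these entire functions come from some $F\in\cL$ with $[F]=0$. We have
$$
Z(r_1^2)=-\frac{3\pi}2-\frac{10i}\pi,\qquad Z(r_2^2)=-3-\frac{9i}4,
$$
and $Z(r_n^2)$ is a positive multiple of $e^{i\pi n/2}$ for $n\ge3$. Thus $F$ solves \eqref{sys} for the given angles, with positive amplitudes. The angles increase, since $20/(3\pi^2)<3/4$. But the first zero of $B$, at $z=-14$, precedes the first zero of $A$, at $z=-5$. So $F\notin\cJ$. If the data belonged to a potential $q$, then Theorem \ref{T1}, ii) would give $F=F_q$, a contradiction. \qed

\end{document}
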